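# Closing Critical Pairs in Either Direction: A Commutation Theorem for Non-Terminating Term Rewriting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lévy asked whether a left-linear term rewriting system is confluent when each critical pair can be closed by one step, no matter in which direction. We prove the corresponding commutation statement whenever one of the two systems is an overlay system, for instance an orthogonal one. The other system is an arbitrary left-linear system, and it may close pairs by whole developments. Nothing is assumed about termination, duplication, erasure or the positions of the closing steps. The theorem fails if either system is allowed two consecutive closing steps. We derive confluence criteria that do not examine the overlaps within the second system. Lévy's question itself is not settled in general. We answer it positively for systems whose closing steps do not copy certain reducible ground terms.

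## 1. Introduction

Without termination, joinability of critical pairs does not imply confluence of a term rewriting system (TRS). One has to restrict the way in which the pairs are joined. Write $\langle t,s\rangle$ for a critical pair in which $t$ results from the inner step and $s$ from the root step. Huet [8] proved that a left-linear TRS is confluent if $t$ always rewrites to $s$ in one parallel step. His proof depends on this direction. In Problem 13 of the RTA list of open problems [4], Lévy asked whether any of the following conditions suffices instead:

- (Q1) $s$ rewrites to $t$ in one parallel step;
- (Q2) $s\to^= t$;
- (Q3) $s\to^= t$ or $t\to^= s$.

The known partial answers restrict the positions of the closing steps [13] or require linear closing rules [7, 12].

The same asymmetry appears when a TRS is split into two parts. Toyama's commutation theorem [15] tolerates closing from $s$ to $t$ only for the inner overlaps of one of the parts. Aoto and Toyama [1] split a TRS into a part $\mathcal S$ and a reversible part $\mathcal P$, such as associativity and commutativity. Their criteria ignore the overlaps within $\mathcal P$, but they need $\mathcal S$ to terminate.

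In this paper we allow both directions for both parts and assume no termination. An *overlay system* is a TRS whose rules overlap each other only at the root.

**Main Theorem.** *Let $\mathcal S$ be a left-linear overlay system and $\mathcal P$ any left-linear TRS. Suppose that for every critical peak $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$, either $v\to^=_{\mathcal S}u$, or $u$ rewrites to $v$ by one development of $\mathcal P$. Then $\mathcal S$ and $\mathcal P$ commute.*

Two examples show the difficulty and the idea of the proof.

**Example 1.1.** Let $\mathcal S=\{f(a,b)\to c\}$ and
$$\mathcal P=\{a\to a',\quad b\to b',\quad c\to f(a',b),\quad c\to f(a,b')\}.$$
The term $f(a,b)$ reaches $f(a',b')$ in one parallel step. Its reduct $c$ needs two consecutive steps, and the first creates the redex of the second. Thus neither parallel steps nor developments are preserved under projection over $\mathcal S$-steps. We have to project sequences.

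**Example 1.2.** Let $\mathcal S=\{f(a,a,a)\to k(a)\}$ and
$$\mathcal P=\{a\to b,\quad k(x)\to f(b,x,x),\quad k(x)\to f(x,b,x),\quad k(x)\to f(x,x,b)\}.$$
The closing step $k(a)\to f(b,a,a)$ copies $a$ to places where later steps of the sequence operate. An $\mathcal S$-step inside the argument of $k$ would be copied too, and this would spoil an induction on the length of the sequence. However, the copied term is a piece of a left-hand side of $\mathcal S$. Since $\mathcal S$ is an overlay system, that piece contains no $\mathcal S$-redex.

We turn this observation into an invariant. The result of each step in a projected sequence has at most one designated subterm, which no later step touches. What lies beside that subterm comes from left-hand sides of $\mathcal S$. An $\mathcal S$-step that travels along the sequence therefore remains a single step, or is copied only into a designated subterm.

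Our contributions are:

1. a class of rewrite sequences that is closed under projection (Lemma 3.9);
2. a commutation criterion (Theorem 3.10), which yields the Main Theorem;
3. confluence criteria without termination (Theorems 4.1–4.3), including a partial answer to (Q2) and (Q3).

We do not settle any of (Q1)–(Q3) for all left-linear TRSs.

Section 2 contains two abstract criteria. Section 3 proves the commutation theorem. Section 4 applies it to confluence and compares it with earlier results.

## 2. Abstract criteria

### 2.1. Preliminaries

We write $\leftarrow$, $\to^=$ and $\to^*$ for the inverse, the reflexive closure and the reflexive transitive closure of $\to$. Composition is written $\circ$ and read from left to right.

Relations $\to_1$ and $\to_2$ *commute* if ${\leftarrow_1^*}\circ{\to_2^*}\subseteq{\to_2^*}\circ{\leftarrow_1^*}$. A relation is *confluent* if it commutes with itself. By the Hindley–Rosen lemma [6, 14], the union of two commuting confluent relations is confluent. A relation is *reversible* [1] if ${\to}\subseteq{\leftarrow^*}$. Reversible relations are confluent.

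### 2.2. Abstract criteria for commutation and confluence

**Lemma 2.1.** *Suppose ${\to_2}\subseteq{\Rightarrow}\subseteq{\to_2^*}$ and ${\leftarrow_1}\circ{\Rightarrow}\subseteq{\Rightarrow}\circ{\leftarrow_1^*}$. Then $\to_1$ and $\to_2$ commute.*

*Proof.* Induction on the number of $\to_1$-steps gives ${\leftarrow_1^*}\circ{\Rightarrow}\subseteq{\Rightarrow}\circ{\leftarrow_1^*}$. A second induction gives the same inclusion for ${\Rightarrow^*}={\to_2^*}$. ∎

**Lemma 2.2.** *Suppose that ${\to_1}\subseteq{\to}$, that $\to_1$ and $\to$ commute, and that ${\to}\subseteq{\to_1^*}\circ{\leftarrow^*}$. Then $\to$ is confluent.*

*Proof.* Let $b\leftarrow a\to^*d$. Choose $c$ with $a\to_1^*c\leftarrow^*b$. Commutation gives $e$ with $c\to^*e\leftarrow_1^*d$. Hence ${\leftarrow}\circ{\to^*}\subseteq{\to^*}\circ{\leftarrow^*}$, and confluence follows by induction. ∎

### 2.3. Related works

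Lemma 2.1 is the classical strip argument of Hindley [6]. In critical pair criteria, $\Rightarrow$ is usually parallel rewriting [5, 8, 15] or development [10, 11]. Our choice of $\Rightarrow$ is the new ingredient. The last hypothesis of Lemma 2.2 weakens reversibility: a step need only be undone up to $\to_1$-steps.

## 3. Commutation criterion

After the preliminaries, we identify the terms that closing steps must not copy. We then define the sequences to be projected and prove the criterion.

### 3.1. Preliminaries

We use the notation of [3]. A rule $l\to r$ satisfies $l\notin\mathcal V$ and $\mathcal V(r)\subseteq\mathcal V(l)$. TRSs may be infinite. Throughout this section, $\mathcal S$ and $\mathcal P$ are left-linear TRSs, not necessarily disjoint, and $\mathcal P'$ is a fixed subset of $\mathcal P$. The Main Theorem uses $\mathcal P'=\mathcal P$.

The *development* relation $\multimap_{\mathcal P}$ is defined inductively:

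1. $x\multimap_{\mathcal P}x$ for every variable $x$;
2. $f(s_1,\dots,s_n)\multimap_{\mathcal P}f(t_1,\dots,t_n)$ if $s_i\multimap_{\mathcal P}t_i$ for all $i$;
3. $l\sigma\multimap_{\mathcal P}r\tau$ if $l\to r\in\mathcal P$ and $z\sigma\multimap_{\mathcal P}z\tau$ for all $z\in\mathcal V(l)$.

It contains the identity and all single and parallel steps. A use of clause 3 *copies* the term $z\tau$ if $z$ occurs more than once in $r$.

Take variable-disjoint variants of rules $g\to d\in\mathcal S$ and $l\to r\in\mathcal P$. Suppose one left-hand side unifies with a non-variable subterm of the other, with most general unifier $\mu$. Let $w$ be the $\mu$-instance of the latter left-hand side. Contracting the two redexes gives a *critical peak* $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$. Either rule may be the outer one. We include the trivial root overlap of a rule with itself.

Since $g$ and $l$ are linear and share no variables, $w$ is obtained by superposing the two patterns. With the corresponding choice of $\mu$ we have:

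- (U1) $w$ is linear.
- (U2) For $x\in\mathcal V(l)$, the term $x\mu$ is a variable or a proper subterm of $g$.
- (U3) Every subterm of $w$ at a position parallel to the $\mathcal P$-redex is a proper subterm of $g$.

We also use the case distinction of the critical pair lemma [3, 8]. Two steps from the same term are at parallel positions, or one lies in the instance of a variable of the other's left-hand side, or they form an instance of a critical peak in a context.

### 3.2. Fragments

**Definition 3.1.** A term is *internal* if it is obtained from an instance of a proper non-variable subterm of a left-hand side of $\mathcal S$ by zero or more $\mathcal S$-steps below the root. A *fragment* is a term all of whose subterms, including itself, are internal. A fragment is called *normal* or *reducible* with respect to $\mathcal S$.

Variables are not internal, so fragments are ground. Subterms of normal fragments are normal fragments.

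**Definition 3.2.** A development is *fragment-linear* if it has a derivation in which no copied term can be turned into a reducible fragment by substituting ground $\mathcal S$-normal forms for its variables.

Call a function symbol *inner* if it occurs below the root in a left-hand side of $\mathcal S$.

**Lemma 3.3.** *A development is fragment-linear in each of the following cases.*

1. *$\mathcal S$ is an overlay system.*
2. *Every ground term built from inner symbols is an $\mathcal S$-normal form.*
3. *Every copied term either contains a function symbol that is not inner, or has no non-variable subterm that unifies with a renamed left-hand side of $\mathcal S$.*

*Proof.* (1) Let $\pi$ be a proper non-variable subterm of a left-hand side of $\mathcal S$. No instance of $\pi$ has an $\mathcal S$-redex at a non-variable position of $\pi$. As $\pi$ is linear, every $\mathcal S$-reduct of an instance of $\pi$ is again an instance of $\pi$. Hence no internal term is an $\mathcal S$-redex, and all fragments are normal.

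(2) The root symbol of an internal term is inner. So fragments consist of inner symbols and are normal.

(3) A term of the first kind has no fragment as an instance. A term of the second kind yields a normal form whenever normal forms are substituted into it. ∎

### 3.3. Framed steps

We add a fresh unary symbol $\Box$, called a *box*, and rewrite terms over the extended signature. The rules themselves contain no boxes. The term $|t|$ is $t$ with all boxes removed. A position is *open* if no box occurs strictly above it. Boxes mark subterms that later $\mathcal P$-steps must leave alone, much as basic narrowing [9] blocks certain positions.

An *address* is a finite sequence of non-negative integers. The prefix order $\le$ and the relation $\parallel$ of being incomparable extend from positions to addresses. An address containing $0$ is never a position. For a term $t$ and an address $p$, put
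$$t^p=\begin{cases}t[\Box(t|_p)]_p&\text{if }p\text{ is a position of }t,\\ t&\text{otherwise.}\end{cases}$$

We use the following observation several times:

> $(\ast)$ If a variable occurs in a term at a position $o\le p$, then all its other occurrences are parallel to $p$.

Indeed, the other occurrences are parallel to $o$, and hence to $p$.

**Definition 3.4.** Let $t$ be a term without boxes and $\theta$ a substitution whose values may contain boxes. The pair $(t,\theta)$ is *framed* at the address $p$ if:

- (F1) for every non-variable position $o$ of $t$ with $o\parallel p$, the term $|(t|_o)\theta|$ is internal;
- (F2) if a variable $x$ occurs more than once in $t$, and some occurrence is parallel to $p$, then $x\theta$ is a normal fragment. In particular, $x\theta$ has no boxes.

Every pair is framed at $\epsilon$.

**Definition 3.5.** A *framed step* has the form
$$C[l\theta]\rightsquigarrow C[r^p\theta],$$
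where $l\to r\in\mathcal P$, the hole of $C$ is open, and $(r,\theta)$ is framed at $p$. If $l\to r\notin\mathcal P'$, we require $p=\epsilon$.

If $s\rightsquigarrow t$ then $|s|\to_{\mathcal P}|t|$. Framed steps are closed under contexts with an open hole.

The first lemma says that the contents of boxes may be changed. Write $s\rhd s'$ if
$$s=K[b_1,\dots,b_m]\quad\text{and}\quad s'=K[c_1,\dots,c_m]$$
for some $m\ge0$, where each $b_i$ has root $\Box$ and $|b_i|\to_{\mathcal S}^*|c_i|$. The terms $c_i$ need not have root $\Box$. Clearly $s\rhd s'$ implies $|s|\to^*_{\mathcal S}|s'|$.

**Lemma 3.6.** *If $s\rightsquigarrow^n e$ and $s\rhd s'$, then $s'\rightsquigarrow^n e'$ for some $e'$ with $e\rhd e'$.*

*Proof.* It suffices to treat one step $s=C[l\theta]\rightsquigarrow C[r^p\theta]$. The redex is at an open position and $l$ has no boxes. So each $b_i$ is parallel to the redex or lies in the instance of a variable of $l$.

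By left-linearity, $s'=C'[l\theta']$, where $C'$ and $\theta'$ arise from $C$ and $\theta$ by the replacements. The hole of $C'$ is open. Condition (F1) persists because internal terms are closed under $\mathcal S$-steps below the root. Condition (F2) persists because values without boxes are unchanged. Hence $s'\rightsquigarrow C'[r^p\theta']$, and $C[r^p\theta]\rhd C'[r^p\theta']$. ∎

The next lemma turns a closing development into framed steps.

**Lemma 3.7.** *Let $u,v$ be terms without boxes such that $u\multimap_{\mathcal P}v$, and let $(v,\rho)$ be framed at $p$. Assume that $p=\epsilon$, or that the development is a fragment-linear development of $\mathcal P'$. Then $u\rho\rightsquigarrow^*v^+\rho$, where $v^+$ is obtained from $v$ by putting boxes around subterms at some positions $o\ge p$.*

*Proof.* For a position $o$ of $v$ define
$$p/o=\begin{cases}p'&\text{if }p=o\,p',\\ \epsilon&\text{if }p<o,\\ 0&\text{if }p\parallel o.\end{cases}$$
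If a position $o'$ of $v|_o$ is parallel to $p/o$, then $o\,o'\parallel p$. Hence $(v|_o,\rho)$ is framed at $p/o$. If $p=\epsilon$, then $p/o=\epsilon$.

We use induction on the derivation of the development. Clause 1 is trivial. For clause 2, apply the induction hypothesis to the $i$-th argument with address $p/i$.

For clause 3, let $u=l\sigma$ and $v=r\tau$. For each $z\in\mathcal V(r)$ choose an occurrence $o_z$ in $r$, taking one parallel to $p$ whenever possible. The induction hypothesis with address $p/o_z$ gives
$$z\sigma\rho\rightsquigarrow^*(z\tau)^+\rho .$$
Put $z\theta=(z\tau)^+\rho$ for these variables, and $z\theta=z\sigma\rho$ for the other variables of $l$. Then $u\rho\rightsquigarrow^*l\theta$.

We check where the new boxes lie in $r\theta$.

- If $o_z\parallel p$, then $p/o_z=0$, so $(z\tau)^+=z\tau$.
- If $o_z\le p$, then $o_z$ is the only occurrence of $z$, by $(\ast)$ and the choice of $o_z$. The new boxes lie at or below $p$.
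- If $p<o_z$, then all occurrences of $z$ are below $p$, again by $(\ast)$ and the choice of $o_z$.

It remains to show that $(r,\theta)$ is framed at $p$, since the step $l\theta\rightsquigarrow r^p\theta$ then completes the proof. This is trivial if $p=\epsilon$, so assume the development is fragment-linear.

Condition (F1) holds because $|(r|_o)\theta|=|(v|_o)\rho|$ for every position $o$ of $r$.

For (F2), let $z$ occur more than once in $r$, with $o_z\parallel p$. Then $z\theta=z\tau\rho$. Every variable $y$ of $z\tau$ occurs more than once in $v$, and at a position parallel to $p$. So $y\rho$ is a normal fragment, by (F2) for $(v,\rho)$. Hence $z\tau\rho$ has no boxes. Its subterms at the non-variable positions of $z\tau$ are internal, by (F1) for $(v,\rho)$. Thus $z\tau\rho$ is a fragment, obtained from the copied term $z\tau$ by substituting ground normal forms. By fragment-linearity it is normal. ∎

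The third lemma shows that a frame survives an overlap with an $\mathcal S$-step.

**Lemma 3.8.** *Let $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$ be a critical peak of $g\to d\in\mathcal S$ and $l\to r\in\mathcal P$, with unifier $\mu$ and with the $\mathcal P$-redex at position $q$. If $(r,\mu\rho)$ is framed at $p$, then $(v,\rho)$ is framed at $qp$.*

*Proof.* We have $v=w[r\mu]_q$.

For (F1), let $o\parallel qp$ be a non-variable position of $v$. There are three cases.

- If $o\parallel q$, then $v|_o$ is a proper non-variable subterm of $g$, by (U3).
- If $o=qo'$ for a non-variable position $o'$ of $r$, then $o'\parallel p$ and $(v|_o)\rho=(r|_{o'})\mu\rho$. So the assumption applies.
- Otherwise $v|_o$ is a non-variable subterm of some $x\mu$. By (U2) it is a proper subterm of $g$.

In each case $|(v|_o)\rho|$ is internal.

For (F2), let $y$ occur more than once in $v$, with an occurrence parallel to $qp$. By (U1), there is a unique variable $x$ of $l$ such that $y$ occurs in $x\mu$. Moreover, all occurrences of $y$ in $v$ lie in copies of $x\mu$, and $x$ occurs more than once in $r$. The given occurrence of $y$ lies under an occurrence of $x$ that is parallel to $p$ or above $p$. By $(\ast)$, in both cases $x$ has an occurrence parallel to $p$. Hence $x\mu\rho$ is a normal fragment, and so is its subterm $y\rho$. ∎

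### 3.4. Commutation criterion based on framed steps

Call a critical peak $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$ *closed* if one of the following holds:

- (a) $v\to^=_{\mathcal S}u$;
- (b) $u\multimap_{\mathcal P'}v$ by a fragment-linear development;
- (c) the $\mathcal P$-step is at the root of $w$, its rule is not in $\mathcal P'$, and $u\multimap_{\mathcal P}v'\leftarrow^*_{\mathcal S}v$ for some $v'$.

Condition (c) is not needed for the Main Theorem. It lets the rules outside $\mathcal P'$ use the more liberal condition known from [2, 15].

**Lemma 3.9.** *Suppose all critical peaks are closed. If $s\rightsquigarrow^n e$ and $s\to_{\mathcal S}s'$, then $s'\rightsquigarrow^*e'$ for some $e'$ with $|e|\to^*_{\mathcal S}|e'|$.*

*Proof.* We use induction on $n$. If $n=0$, take $e'=s'$. If the $\mathcal S$-step is inside a box, then $s\rhd s'$ and Lemma 3.6 applies. So let the $\mathcal S$-step be at an open position, with rule $g\to d$, and let
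$$s=C[l\theta]\rightsquigarrow C[r^p\theta]=t\rightsquigarrow^{n-1}e .$$
If $p$ is not a position of $r$, we replace it by $p0$. This changes neither the step nor the positions of $r$ parallel to $p$. Thus $p$ is a position of $r$ or contains $0$.

**Case 1: the two redexes are parallel.** Contracting both gives $t'$ with $s'\rightsquigarrow t'\leftarrow_{\mathcal S}t$. Apply the induction hypothesis to $t\rightsquigarrow^{n-1}e$ and $t\to_{\mathcal S}t'$.

**Case 2: the $\mathcal P$-redex lies in the instance of a variable of $g$.** As $g$ is linear, the rule $g\to d$ still applies in $t$, giving $t\to_{\mathcal S}t'$. The copies of the $\mathcal P$-redex in $s'$ are at open, pairwise parallel positions. Repeating the framed step on each copy gives $s'\rightsquigarrow^*t'$. Apply the induction hypothesis as in Case 1.

**Case 3: the $\mathcal S$-redex lies in $x\theta$ for a variable $x$ of $l$.** As $l$ is linear, $s'=C[l\theta']$, where $x\theta\to_{\mathcal S}x\theta'$ and $\theta'$ agrees with $\theta$ elsewhere.

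The term $x\theta$ is not a normal fragment, so $x$ does not satisfy the premise of (F2). Therefore (F2) holds for $(r,\theta')$. So does (F1), because internal terms are closed under $\mathcal S$-steps below the root. Hence
$$s'\rightsquigarrow t':=C[r^p\theta'].$$

- If $x$ does not occur in $r$, then $t'=t$ and we are done.
- If $x$ occurs once, then $t\to_{\mathcal S}t'$ and the induction hypothesis applies.
- If $x$ occurs more than once, then no occurrence is parallel to $p$. By $(\ast)$ all occurrences lie below $p$, and so inside the new box. Thus $t\rhd t'$ and Lemma 3.6 applies.

**Case 4: the redexes overlap.** There is a critical peak $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$, with the $\mathcal P$-redex at position $q$, such that
$$s=D[w\rho],\qquad s'=D[u\rho],\qquad t=D[v^{qp}\rho].$$
The formula for $t$ holds because $p$ is a position of $r$ or contains $0$. The hole of $D$ is open, and $\theta=\mu\rho$ on $\mathcal V(l)$.

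Suppose (a) holds. Removing the new box, if there is one, gives $t\rhd D[v\rho]$. By Lemma 3.6,
$$D[v\rho]\rightsquigarrow^{n-1}e_1\quad\text{with}\quad|e|\to^*_{\mathcal S}|e_1|.$$
We have $D[v\rho]\to^=_{\mathcal S}s'$. If these terms are equal, we are done. Otherwise the induction hypothesis applies.

Suppose (b) holds. By Lemma 3.8, $(v,\rho)$ is framed at $qp$. Lemma 3.7 gives $s'\rightsquigarrow^*D[v^+\rho]$, where all boxes of $v^+$ are at or below $qp$. If $p$ contains $0$, then $v^+=v=v^{qp}$. Otherwise $v^+$ differs from $v^{qp}$ only in the subterm at $qp$. In $v^{qp}$ that subterm has root $\Box$, and the two subterms agree after removing boxes. In both cases $t\rhd D[v^+\rho]$, and Lemma 3.6 applies.

Suppose (c) holds. Then $q=p=\epsilon$, so $t=D[\Box(v\rho)]$. Lemma 3.7 with address $\epsilon$ gives $s'\rightsquigarrow^*D[(v')^+\rho]$. Since $v\to^*_{\mathcal S}v'$, we have $t\rhd D[(v')^+\rho]$, and Lemma 3.6 applies. ∎

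The resulting sequence may be longer than $n$. This does no harm, because each case uses the induction hypothesis at most once.

**Theorem 3.10 (commutation criterion).** *Let $\mathcal S$ and $\mathcal P$ be left-linear TRSs, and let $\mathcal P'\subseteq\mathcal P$. If every critical peak between $\mathcal S$ and $\mathcal P$ satisfies (a), (b) or (c), then $\mathcal S$ and $\mathcal P$ commute.*

*Proof.* For terms without boxes, define $s\Rightarrow t$ if $s\rightsquigarrow^*e$ for some $e$ with $|e|=t$. Using the address $\epsilon$ shows ${\to_{\mathcal P}}\subseteq{\Rightarrow}$. Removing boxes shows ${\Rightarrow}\subseteq{\to^*_{\mathcal P}}$. Lemma 3.9 gives ${\leftarrow_{\mathcal S}}\circ{\Rightarrow}\subseteq{\Rightarrow}\circ{\leftarrow^*_{\mathcal S}}$. Apply Lemma 2.1. ∎

*Proof of the Main Theorem.* Take $\mathcal P'=\mathcal P$ in Theorem 3.10. By Lemma 3.3(1), every development is fragment-linear. ∎

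For finite systems the hypotheses of the Main Theorem are decidable, since each term has finitely many developments. By Lemma 3.3(2), the theorem also holds if $\mathcal S$ is not an overlay system but has no constant below the root of a left-hand side.

## 4. Confluence criteria

### 4.1. Criteria without termination

**Theorem 4.1.** *Let $\mathcal S$ and $\mathcal P$ satisfy the hypotheses of Theorem 3.10. If both are confluent, then so is $\mathcal S\cup\mathcal P$. In particular, $\mathcal S\cup\mathcal P$ is confluent if $\mathcal S$ is orthogonal, $\mathcal P$ is left-linear and confluent, and every critical peak $u\leftarrow_{\mathcal S}w\to_{\mathcal P}v$ satisfies $v\to_{\mathcal S}^=u$ or $u\multimap_{\mathcal P}v$.*

*Proof.* Use Theorem 3.10 and the Hindley–Rosen lemma. Orthogonal systems are confluent [14] and are overlay systems, so the second statement follows from the Main Theorem. ∎

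The next criterion does not assume confluence of either part. Its second condition holds whenever $\mathcal P$ is reversible.

**Theorem 4.2.** *Let $\mathcal R=\mathcal S\cup\mathcal P$ be left-linear, where $\mathcal S$ is an overlay system. Suppose that*

1. *every critical peak $u\leftarrow_{\mathcal S}w\to_{\mathcal R}v$ satisfies $v\to^=_{\mathcal S}u$ or $u\multimap_{\mathcal R}v$;*
2. *for every $l\to r\in\mathcal P$ there is a term $t$ with $l\to_{\mathcal S}^*t\leftarrow^*_{\mathcal R}r$.*

*Then $\mathcal R$ is confluent.*

*Proof.* By the Main Theorem, $\mathcal S$ commutes with $\mathcal R$. Condition 2 also holds for the rules of $\mathcal S$, with $t=r$. It is preserved by substitutions and contexts, so ${\to_{\mathcal R}}\subseteq{\to^*_{\mathcal S}}\circ{\leftarrow^*_{\mathcal R}}$. Apply Lemma 2.2. ∎

Finally we return to Lévy's questions (Q2) and (Q3).

**Theorem 4.3.** *Let $\mathcal R$ be left-linear. Suppose that each critical pair is closed, in either direction, by at most one step, and that these steps are fragment-linear with respect to $\mathcal S=\mathcal R$. Then $\mathcal R$ is confluent.*

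*Proof.* Take $\mathcal S=\mathcal P=\mathcal P'=\mathcal R$. Each critical peak satisfies (a) or (b). By Theorem 3.10, $\mathcal R$ commutes with itself. ∎

Lemma 3.3 gives sufficient conditions for the extra hypothesis. It holds, for example, if the closing steps copy only variables of the critical pairs. It also holds if all ground terms over the inner symbols are normal, however the left-hand sides overlap.

### 4.2. Examples and comparison

**Example 4.4.** Let
$$\mathcal S=\{0+x\to x,\quad x+0\to x,\quad f(a,a,a)\to k(a)\},$$
and let $\mathcal P$ consist of
$$\begin{array}{lll}
x+y\to y+x, & (x+y)+z\to x+(y+z), & a\to a+a,\\
k(x)\to f(x+x,x,x), & k(x)\to f(x,x+x,x), & k(x)\to f(x,x,x+x),\\
f(x,y,z)\to f(y,z,x), & f(x,y,z)\to f(z,x,y).
\end{array}$$

The system $\mathcal S$ is an overlay system with only trivial critical pairs, so it is confluent [8].

The first two rules of $\mathcal P$ form a reversible system [1]. The other six have only root overlaps, each closed by one step in both directions, so they form a confluent system [8]. These two groups do not overlap each other and therefore commute. Hence $\mathcal P$ is confluent.

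The critical peaks between $\mathcal S$ and $\mathcal P$ are as follows.

| $w$ | $u$ | $v$ | condition |
|---|---|---|---|
| $0+x$ | $x$ | $x+0$ | (a) |
| $x+0$ | $x$ | $0+x$ | (a) |
| $(0+y)+z$ | $y+z$ | $0+(y+z)$ | (a) |
| $(x+0)+z$ | $x+z$ | $x+(0+z)$ | (a) |
| $(x+y)+0$ | $x+y$ | $x+(y+0)$ | (a) |
| $f(a,a,a)$ | $k(a)$ | $f(a,a,a)$ | (a) |
| $f(a,a,a)$ | $k(a)$ | $f(a+a,a,a)$ or a rotation of it | (b) |

By Theorem 4.1, $\mathcal S\cup\mathcal P$ is confluent.

The union cannot be split into a terminating and a reversible part as in [1], because of $a\to a+a$. Theorem 4.3 does not apply to the union either, since the closing steps copy $a$, which is a reducible fragment of the union. It matters here that Theorem 3.10 looks at the fragments of only one system.

The next example is adapted from Lévy's counterexample in [8].

**Example 4.5.** Let
$$\mathcal A=\{f(a,a)\to c,\quad f(b,x)\to f(x,x),\quad f(x,b)\to f(x,x)\},\qquad\mathcal B=\{a\to b\}.$$
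Both are left-linear overlay systems. Their two mutual critical peaks are closed by
$$f(b,a)\to_{\mathcal A}f(a,a)\to_{\mathcal A}c\qquad\text{and}\qquad f(a,b)\to_{\mathcal A}f(a,a)\to_{\mathcal A}c.$$
They do not commute. Indeed, $c\leftarrow_{\mathcal A}f(a,a)\to^*_{\mathcal B}f(b,b)$, where $c$ is normal and $f(b,b)$ rewrites only to itself. Taking $\mathcal S=\mathcal A$ and then $\mathcal S=\mathcal B$ shows that neither alternative in the Main Theorem can be relaxed to two consecutive steps.

We end by comparing with the closest results.

*Toyama's commutation theorem.* The theorem of [15], and its version for developments [2, 11], allow the closing diagram of (c) whenever the $\mathcal P$-step is at the root. Every other peak must be closed from $v$ to $u$. Theorem 3.10 also allows these peaks to be closed from $u$ to $v$. Because of the third and last rows of the table, the earlier theorems do not apply to the pair in Example 4.4, in either order. They do allow a parallel step or a development in (a), so the results are incomparable.

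*Partial answers to Lévy's problem.* Oyamaguchi and Ohta [13] allow parallel closing steps in the reverse direction under restrictions on their positions. We restrict no positions. Hirokawa, Nagele, van Oostrom and Oyamaguchi [7, Corollary 3], building on [12], prove that a left-linear TRS is confluent if it has a linear, strongly closed critical-pair-closing system. This is the closest result to Theorem 4.3, and we claim no novelty for the case of linear closing rules. Our closing rules may be duplicating and non-terminating.

*Multiple overlaps.* The criteria of Gramlich [5] and Okui [10] impose conditions on parallel or simultaneous critical pairs. Ours use ordinary critical pairs only.

## 5. Conclusion

A left-linear overlay system commutes with any left-linear system once their mutual critical pairs are closed by single steps, in whichever direction. The second system may even use developments. The proof projects sequences of framed steps, along which an opposing step is never multiplied at a place that matters later.

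Lévy's problem remains open in general. By Theorem 4.3, a counterexample to (Q2) or (Q3) must use a closing step that copies a term having a reducible fragment as an instance. Our method does not cover (Q1), because the induction in Lemma 3.9 needs condition (a) to contain at most one step.
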